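# Gross spaces need not be larger than their fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We force a universe in which, over every field $F$, the dimensions of Gross spaces are exactly the uncountable cardinals $\le |F|$. A subspace witnessing the failure of the Gross property can moreover be found inside any prescribed subspace of dimension $\aleph_1$. For countable fields this holds with any value $\ge\aleph_3$ of the continuum, which is optimal. We also show that the combination of ♣ and weak Martin's axiom used in Shelah's preprint Sh538 is contradictory.

## §1

A symmetric bilinear space $E$ of infinite dimension is a *Gross space* if $\dim\mathcal U^\perp<\dim E$ for every infinite dimensional subspace $\mathcal U$. Its dimension is necessarily uncountable. Gross and Ogg [GO] constructed one over $F$ in every uncountable dimension $\le|F|$. For uncountable $F$, Shelah and Spinas [ShSp, §4] reached dimension $|F|^+$ in ZFC, but only for the weaker property concerning subspaces of dimension $\ge|F|$. Over countably infinite fields there are Gross spaces under CH (Baur and Gross [BG]), under $\mathfrak b=\aleph_1$ ([ShSp]), and under $2^{\aleph_0}=\aleph_2$ (Brendle [Br2]).

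The main theorem of Shelah [Sh538] asserts that consistently there are none over countable fields. We treat all fields at once, and we rule out a weaker object. A bilinear map $E_0\times E\to F$ is a *Gross pairing of type* $(\dim E_0,\dim E)$ if $\dim \mathcal U^\perp<\dim E$ for every infinite dimensional $\mathcal U\subseteq E_0$. A Gross space of dimension $\lambda$ restricts to a Gross pairing of type $(\aleph_1,\lambda)$.

**Theorem.** *Assume GCH, and let $\nu\ge\aleph_3$ be a cardinal of uncountable cofinality. In some cofinality preserving forcing extension:*

* *(a) $2^{\aleph_0}=\nu$.*
* *(b) For every field $F$ and uncountable $\lambda$, there is a Gross pairing of type $(\aleph_1,\lambda)$ over $F$ if and only if*
$$\lambda\le|F|,\quad\text{or}\quad F\text{ is uncountable},\ \operatorname{cf}\lambda=\aleph_1\text{ and }\lambda\le2^{\aleph_0}.\tag{$*$}$$
* *(c) There is no Gross space over a finite or countable field. If $\nu<\aleph_{\omega_1}$, then over every field $F$ the dimensions of Gross spaces are exactly the uncountable cardinals $\le|F|$.*
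* *(d) $\clubsuit_{S^2_0}$ holds, and any $\aleph_1$ members of $\omega^\omega$ are captured by one partial slalom.*

The result is sharp in three respects. The pairings in $(*)$ exist in ZFC, by 1.1. The bound $\nu\ge\aleph_3$ is necessary, by [BG] and [Br2]. Finally, $\aleph_1$ cannot be lowered to $\aleph_0$, since [Br1, Theorem D(b)] gives in ZFC a Gross pairing of type $(\aleph_0,\mathfrak b)$ over every countably infinite field.

We use no result of [Sh538]. In fact its Conclusion 1.21, from which its main theorem is derived, is false as stated; see 1.2 and 1.3.

Our forcing is a non-linear iteration in the tradition of Hechler [He] and Burke and Kada [BK]. The idea of combining a c.c.c. part with countable approximations in order to obtain ♣ is in [Sh538] and in Fuchino, Shelah and Soukup [FSS]. The passage from slaloms to orthogonal vectors is as in [ShSp, §3] and Brendle and Shelah [BrSh, §2]. What we add is a notion of condition defined by separate continuity, under which a generic real can select conditions from coordinates that are not below it.

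The ZFC facts are in 1.1–1.3. In 1.4–1.11 we study countable systems and their topologies. The forcing is defined in 1.12–1.14, and 1.15 is the main point. The theorem is deduced in 1.16–1.17. In 1.18 we show that when $2^{\aleph_0}=\aleph_n$ with $3\le n<\omega$, the dimensions of Gross spaces over countable fields can form any subset of $\{\aleph_1,\dots,\aleph_n\}$.

**Notation.** "Countable" includes finite, and "almost all" means all but finitely many. Smaller conditions are stronger. We put $S^2_0=\{\delta<\omega_2:\operatorname{cf}\delta=\omega\}$. A *partial slalom* is a sequence $\langle(n_l,S_l):l<\omega\rangle$ with the $n_l$ unbounded, $S_l\subseteq\omega$ and $|S_l|\le n_l$. It *captures* $f$ if $f(n_l)\in S_l$ for almost all $l$.

Let $\Omega=\omega^{<\omega}$ be the set of *stems*. For a finite partial function $s$ from $a$ to $\Omega$ let $[s]=\{x\in\Omega^a:s\subseteq x\}$. A union of such sets is *finitary*. A set $U\subseteq\Omega^a$ *depends only on* $b$ if $x\restriction b$ determines whether $x\in U$.

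To force with a topology is to force with its nonempty open sets. If $\pi$ is a continuous open surjection, then $U\mapsto\pi^{-1}U$ is a complete embedding. Moreover, a generic filter containing $\pi[W]$ is induced, in a further extension, by a generic filter containing $W$.

**1.1 Claim.** (ZFC) If $\lambda$ is uncountable and $(*)$ holds, there is a Gross pairing of type $(\aleph_1,\lambda)$ over $F$.

*Proof.* We find functions $g_\xi:\omega_1\to F$ for $\xi\in\Xi$, where $|\Xi|=\lambda$, with the following property. For every $i_0<\omega_1$ and countable subfield $K$ there is $\Xi_0\subseteq\Xi$ of size $<\lambda$ such that, for distinct $\xi_1,\dots,\xi_n\notin\Xi_0$, there is a finite $T$ for which
$$\langle g_{\xi_j}(\alpha):1\le j\le n,\ \alpha\in i_0\setminus T\rangle$$
is algebraically independent over $K$.

The transcendence degree of $F$ is $|F|$, and an algebraically independent family is independent over $K$ once countably many members are removed. So if $\lambda\le|F|$, we take all the $g_\xi(\alpha)$ algebraically independent. Otherwise partition a set $\Xi\subseteq2^\omega$ of size $\lambda$ into sets $\Xi^i$ $(i<\omega_1)$ of size $<\lambda$. Take algebraically independent $a^i_\sigma$ for $i<\omega_1$ and $\sigma\in2^{<\omega}$, and injections $j_i:i\to\omega$. For $\xi\in\Xi^i$ let $g_\xi(\alpha)=a^i_{\xi\restriction j_i(\alpha)}$ if $\alpha<i$, and $0$ otherwise. Distinct members of $2^\omega$ have only finitely many common initial segments, so this works.

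Pair bases by $\Phi(\mathbf x_\alpha,\mathbf y_\xi)=g_\xi(\alpha)$. Let $\mathcal U$ have a countably infinite basis, with supports in $i_0$ and coefficients in $K$. Given $\xi_1,\dots,\xi_n$ and $T$ as above, choose independent $\mathbf u_1,\dots,\mathbf u_n\in\mathcal U$ with coefficients in $K$ and supports disjoint from $T$. Then $\det(\Phi(\mathbf u_l,\mathbf y_{\xi_j}))$ is the value of a nonzero polynomial over $K$ at independent elements, so it is nonzero. Hence $\mathcal U^\perp$ meets the span of $\{\mathbf y_\xi:\xi\notin\Xi_0\}$ trivially, and $\dim\mathcal U^\perp<\lambda$. $\square_{1.1}$

**1.2 Claim.** (ZFC) Suppose that for $\lambda=\aleph_1,\aleph_2$, among any $\lambda$ functionals on a $\mathbb Q$-vector space of dimension $\aleph_0$ there are $\lambda$ which vanish on a common infinite dimensional subspace. If $\mathcal A$ is a family of at most $\aleph_2$ infinite subsets of $\omega_2$, then some $Y\in[\omega_2]^{\aleph_2}$ includes no member of $\mathcal A$.

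*Proof.* First we show $\mathfrak b>\aleph_2$. Otherwise take an unbounded $<^*$-increasing sequence $\langle f_\xi:\xi<\mathfrak b\rangle$ of increasing positive functions, and let $\psi_\xi(\mathbf x_n)=\prod_{j\le n}f_\xi(j)$. If $\psi_\xi(\sum_{j\le n}u_j\mathbf x_j)=0$, then $|u_n|f_\xi(n)\le\sum_{j<n}|u_j|$. So cofinally many $f_\xi$ have a common bound at infinitely many places, hence at all places. This is a contradiction.

Choose distinct $z_\xi\in2^\omega$ for $\xi<\omega_2$. For $A\in\mathcal A$ let $h_A(m)$ be the least $l$ with $|\{z_\xi\restriction l:\xi\in A\}|>m$. Let $h$ eventually dominate every $h_A$, with $h(m)\ge m$. Put $l_0=0$ and $l_n=h(n2^{l_{n-1}})$. Fix an injection $a:2^{<\omega}\to\mathbb Q$. On a space with basis $\mathbf x_{n,j}$ $(1\le j\le n<\omega)$ define
$$\psi_\xi(\mathbf x_{n,j})=a(z_\xi\restriction l_n)^j.$$
Let the $\psi_\xi$ for $\xi\in Y$ vanish on an infinite dimensional $\mathcal U$, where $|Y|=\aleph_2$.

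For infinitely many $n$, some $\mathbf u\in\mathcal U$ has its last nonzero coefficients in the $n$-th block. The equation $\psi_\xi(\mathbf u)=0$ then says that a fixed nonconstant polynomial of degree $\le n$ takes at $a(z_\xi\restriction l_n)$ a value determined by $z_\xi\restriction l_{n-1}$. Thus $|\{z_\xi\restriction l_n:\xi\in Y\}|\le n2^{l_{n-1}}$ for infinitely many $n$. By the choice of $h$, no $A\in\mathcal A$ is included in $Y$. $\square_{1.2}$

**1.3 Discussion.** Clauses (b)′ and (c) of [Sh538, 1.21] imply the hypothesis of 1.2, so they refute $\clubsuit_{S^2_0}$. But clause (a) there says that $\clubsuit_{S^2_0}$ is preserved, and it holds in any ground model of GCH (Gregory [Gr]). For related connections between ♣, stick and cardinal invariants, see [Br2].

We keep ♣ and (b)′. In place of (c) we look for the subspace inside a space of dimension $\aleph_1$, and this allows arbitrarily large families of functionals.

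$$*\qquad*\qquad*$$

**1.4 Context.** Let $\langle(n_k,S_k):k<\omega\rangle$ list all pairs $(n,S)$ with $n<\omega$, $S\subseteq\omega$ and $|S|\le n$. Let $\mathcal F$ be the filter on $\omega$ generated by the sets
$$\{k:n_k\ge m\text{ and }f(n_k)\in S_k\}\qquad(m<\omega,\ f\in\omega^\omega).$$
On each member of $\mathcal F$ the numbers $n_k$ are unbounded. The filter is analytic, so membership in it is absolute. We say that $r\in\omega^\omega$ *captures* $f$ if $\langle(n_{r(l)},S_{r(l)}):l<\omega\rangle$ is a partial slalom capturing $f$.

**1.5 Definition.** 1) A *system* $\mathfrak s$ consists of a countable well founded partial order $D$, a division of $D$ into *free* and *slalom* coordinates, and a countable set of *links*. A link is a pair $(C,t)$ with $t\in D$ and $C$ an infinite subset of $D_{<t}$. We call $C$ its *ladder* and $t$ its *limit*. Ladders of links with different limits must be almost disjoint.

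2) We write $\mathfrak s\sqsubseteq\mathfrak s'$ if the following hold.

* $D\subseteq D'$, with the induced order and division.
* Every link of $\mathfrak s$ is a link of $\mathfrak s'$.
* If $(C,t)$ is a link of $\mathfrak s'$ and $C\cap D$ is infinite, then $C\cap D\subseteq C_0$ for some link $(C_0,t)$ of $\mathfrak s$.

This relation is transitive.

3) Let $a\subseteq D$ be downward closed and $w\in\Omega^D$. For $y\in\Omega^a$ put $y\oplus w=y\cup w\restriction(D\setminus a)$. Relative to $(a,w)$, the point $y$ *obeys* $(C,t)$ if $y(c)=(y\oplus w)(t)$ for almost all $c\in C\cap a$. It is *admissible at* $\beta\in a$ if it obeys every link $(C,t)$ with $t\not\ge\beta$.

**1.6 Fact.** 1) Every finite partial function from $a$ to $\Omega$ extends to a point obeying all links.

2) Let $\mathfrak s\sqsubseteq\mathfrak s'$, let $a'\subseteq D'$ be downward closed, and let $w'\in\Omega^{D'}$. Put $a=a'\cap D$ and $w=w'\restriction D$. If $y\in\Omega^a$ is admissible at $\beta\in a$, and $s$ is a finite partial function on $a'\setminus a$, then $y\cup s$ extends to some $y'\in\Omega^{a'}$ admissible at $\beta$.

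*Proof.* We prove (2); the same construction with $D=\emptyset$ gives (1). List the links of $\mathfrak s'$ as $(C_n,t_n)$, and list $a'\setminus(a\cup\operatorname{dom}s)$ without repetition as $c_0,c_1,\dots$. Choose cofinite subsets $C_n'$ of $C_n\setminus(D\cup\operatorname{dom}s)$ such that those with different limits are disjoint, and such that $C'_n$ omits $c_0,\dots,c_m$ if $t_n=c_m$.

Define $y'(c_m)$ by recursion. If $c_m\in C'_n$, give it the value $(y'\oplus w')(t_n)$, which is already defined. Otherwise give it the empty stem. This takes care of each ladder outside $D$. The part inside $D$ is finite or lies in a ladder of $\mathfrak s$ with the same limit, and there we use the admissibility of $y$. $\square_{1.6}$

**1.7 Definition/Lemma.** Fix a system. For downward closed $a$ and $w\in\Omega^D$ we define a family $\tau(a,w)$ of subsets of $\Omega^a$, and prove (A)–(C) below. We do this first for the sets $a=D_{<t}$, by induction on $t$, and then for all $a$. In either case the topologies $\tau(D_{<\beta},x)$ for $\beta\in a$ are already known.

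For $U\subseteq\Omega^a$, $\beta\in a$, $y\in\Omega^a$ and $\sigma\in\Omega$ define the *slice*
$$U^\sigma_{\beta,y}=\{v\in\Omega^{D_{<\beta}}:v\cup\{(\beta,\sigma)\}\cup y\restriction(a\setminus D_{\le\beta})\in U\}.$$
The set $U$ *passes the test* $(\beta,y)$ if the relevant clause below holds.

* *$\beta$ is free.* If $y\in U$, then for almost all $k$ the point obtained by replacing $y(\beta)$ with $y(\beta)^\frown k$ is in $U$.
* *$\beta$ is a slalom coordinate.* For every $\sigma$, the topology $\tau(D_{<\beta},y\oplus w)$ forces
$$\operatorname{int}U^\sigma_{\beta,y}\in\dot G\ \Longrightarrow\ \{k:\operatorname{int}U^{\sigma^\frown k}_{\beta,y}\in\dot G\}\in\mathcal F.$$

Let $\tau(a,w)$ consist of the finitary sets which pass $(\beta,y)$ whenever $\beta\in a$ and $y$ is admissible at $\beta$. Then:

* (A) $\tau(a,w)$ does not depend on $w\restriction a$, nor on $w(t)$ when $t$ is above all members of $a$.
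* (B) If $U\in\tau(a,w)$ and $y$ is admissible at $\beta$, then $U^\sigma_{\beta,y}\in\tau(D_{<\beta},y\oplus w)$ for all $\sigma$.
* (C) $\tau(a,w)$ is a topology.

We write $\tau(\mathfrak s)$ for $\tau(D,w)$.

*Proof.* (A) The first assertion is clear. If $t$ is above all members of $a$, then links with limit $t$ play no role in admissibility at members of $a$. The topologies used in the tests are covered by the induction hypothesis.

(B) The slice is finitary. Let $\beta'<\beta$, and let $v$ be admissible at $\beta'$ relative to $(D_{<\beta},y\oplus w)$. Put $z=v\cup\{(\beta,\sigma)\}\cup y\restriction(a\setminus D_{\le\beta})$.

We check that $z$ is admissible at $\beta'$. Let $(C,t)$ be a link with $t\not\ge\beta'$, so also $t\not\ge\beta$. The admissibility of $v$ handles $C\cap D_{<\beta}$. If $t<\beta$, this is all of $C$. Otherwise $(z\oplus w)(t)=(y\oplus w)(t)$, and the admissibility of $y$ handles almost all of the rest of $C\cap a$.

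The functions $v\oplus(y\oplus w)$ and $z\oplus w$ differ at most at $\beta$. So by (A), the test $(\beta',v)$ for the slice is the test $(\beta',z)$ for $U$, which is passed.

(C) By (B), the interiors can be omitted for members of $\tau(a,w)$, for their unions, and for their finite intersections. Intersections pass the tests because $\mathcal F$ and the cofinite filter are filters. Unions pass because a generic filter containing a union of open sets contains one of them. $\square_{1.7}$

**1.8 Explanation.** At a slalom coordinate we imitate Laver forcing with $\mathcal F$ over the coordinates below it. At a free coordinate we ask only for pointwise continuity. Links reduce the number of points at which this is asked, and so produce more conditions. Two immediate observations will be used repeatedly.

* (i) A set which does not depend on the coordinate $\beta$ passes every test at $\beta$.
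* (ii) The test $(\beta,y)$ examines only points which agree with $y$ outside $D_{\le\beta}$.

**1.9 Claim.** In the situation of 1.6(2), the restriction map $\pi:\Omega^{a'}\to\Omega^a$ is continuous and open from $\tau'(a',w')$ to $\tau(a,w)$.

*Proof.* We use the same induction as in 1.7. So we may assume the claim for the maps $\pi_\beta$ belonging to $D'_{<\beta}$, for all $\beta\in a'$ and all parameters. Images and preimages of finitary sets are finitary.

*Continuity.* Let $U\in\tau(a,w)$, and let $y'$ be admissible at $\beta\in a'$. If $\beta\notin D$, use 1.8(i). Otherwise $y=\pi(y')$ is admissible at $\beta$. For free $\beta$ this suffices. For a slalom coordinate, the slices of $\pi^{-1}U$ are the $\pi_\beta$-preimages of those of $U$. The test follows from the complete embedding given by $\pi_\beta$ and the absoluteness of $\mathcal F$.

*Openness.* Let $W\in\tau'(a',w')$ and $U=\pi[W]$, and let $y$ be admissible at $\beta\in a$.

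Suppose that $\beta$ is free and $y\in U$. As $W$ is finitary, 1.6(2) gives an extension $y'\in W$ of $y$ admissible at $\beta$. The test $(\beta,y')$ for $W$ gives the test $(\beta,y)$ for $U$.

Now let $\beta$ be a slalom coordinate. For every $\sigma$,
$$U^\sigma_{\beta,y}=\bigcup\{\pi_\beta[W^\sigma_{\beta,y'}]:y'\supseteq y\text{ is admissible at }\beta\}.$$
For the nontrivial inclusion, take a witnessing point in some $[s]\subseteq W$, and apply 1.6(2) to $y$ and $s\restriction(a'\setminus a)$. By 1.7(B) and the induction hypothesis, all sets in this formula are open.

Let $G$ be generic and contain $U^\sigma_{\beta,y}$. It contains some $\pi_\beta[W^\sigma_{\beta,y'}]$, so it is induced by a generic $G'$ containing $W^\sigma_{\beta,y'}$. We have
$$\{k:U^{\sigma^\frown k}_{\beta,y}\in G\}\supseteq\{k:W^{\sigma^\frown k}_{\beta,y'}\in G'\}\in\mathcal F.$$
By absoluteness, the left side belongs to $\mathcal F$ already in the extension by $G$. $\square_{1.9}$

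**1.10 Claim.** Let $\tau=\tau(\mathfrak s)$.

1) The sets $O_{t,\sigma}=\{x:\sigma\subseteq x(t)\}$ are open.

2) Let $x\in U\in\tau$, let $t$ be free, and let $u\subseteq D\setminus\{t\}$ be finite. For almost all $k$ there is $x'\in U$ with $x'\restriction u=x\restriction u$ and $x'(t)=x(t)^\frown k$.

3) It is forced that each $r_t=\bigcup\{\sigma:O_{t,\sigma}\in\dot G\}$ belongs to $\omega^\omega$. For free $t$ these reals have infinite range and are pairwise distinct. For a slalom coordinate $t$ the numbers $n_{r_t(l)}$ are unbounded.

*Proof.* (1) follows directly from the tests. For (2), use 1.6(1) to replace $x$ by an admissible point of $U$ with the same values on $u\cup\{t\}$, and apply the test at $t$. At a slalom coordinate the same argument gives points $x'\in U$ with $x'(t)=x(t)^\frown k$ and $n_k$ arbitrarily large.

Now (3) follows by density. To separate $r_t$ from $r_{t'}$, first use (2) to make the stem at $t'$ longer than that at $t$. Then extend the stem at $t$ incompatibly with it. $\square_{1.10}$

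**1.11 Claim.** Let $\tau=\tau(\mathfrak s)$ and $t\in D$.

1) Suppose that $t$ is free and that $V_*,V_0,V_1,\ldots\in\tau$ depend only on $\{c:c\not\ge t\}$. Suppose also that every $x\in V_*$ admissible at $t$ belongs to almost all $V_k$. Then for every $m$ there is $Z\in\tau$ which contains all $x\in V_*$ with $|x(t)|\le m$ and which, if nonempty, forces $V_{r_t(l)}\in\dot G$ for all $l\ge m$.

2) Suppose that $t$ is a slalom coordinate, and that every link whose ladder meets $D_{<t}$ in an infinite set has its limit in $D_{<t}$. Let $W_{n,j}\in\tau$ depend only on $D_{<t}$, and for each $n$ let $\langle W_{n,j}:j<\omega\rangle$ be pairwise disjoint with dense union. Then $r_t$ is forced to capture the function given by $\dot f(n)=j\iff W_{n,j}\in\dot G$.

*Proof.* For any open sets $V_k$ depending only on $\{c:c\not\ge t\}$ put
$$Z_m=\{x:x\in V_{x(t)(l)}\text{ whenever }m\le l<|x(t)|\}.$$
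This set is finitary. It passes the tests at $\beta>t$ by 1.8(i). In a test at $\beta\not\ge t$ the stem at $t$ is fixed, so on the points examined $Z_m$ coincides with a finite intersection of open sets. Such tests are passed by 1.8(ii). The same reasoning applies to $V_*\cap Z_m$. Only the tests at $t$ remain.

1) The set $Z=V_*\cap Z_m$ passes them by hypothesis. It forces the conclusion because $Z\cap O_{t,\sigma}\subseteq V_{\sigma(l)}$ for $m\le l<|\sigma|$.

2) Let $\mathfrak s_0$ be the system on $D_{<t}$ with the links whose limits lie there. Then $\mathfrak s_0\sqsubseteq\mathfrak s$. Applying 1.9 with $a'=D_{<t}$ gives $\tau(D_{<t},x)=\tau(\mathfrak s_0)$ for all $x$. Applying it with $a'=D$ shows that the $W_{n,j}$ define a $\tau(\mathfrak s_0)$-name for a total function, which we also call $\dot f$.

Take $V_k=\bigcup_{j\in S_k}W_{n_k,j}$. At $t$, the slice of $Z_m$ for $\sigma^\frown k$ includes the intersection of $V_k$ with the slice for $\sigma$. It is forced that $\{k:V_k\in\dot G\}=\{k:\dot f(n_k)\in S_k\}\in\mathcal F$. So $Z_m$ is open. Each $Z_m$ forces that $r_t$ captures $\dot f$, and these sets cover $\Omega^D$. $\square_{1.11}$

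$$*\qquad*\qquad*$$

**1.12 Context/Definition.** Until 1.17 the ground model $\mathbf V$ satisfies GCH, and $\nu$ is as in the theorem.

1) Let $L_0=\omega_2$, and let $L_1$ be the ordinal sum $\nu+\omega_3$. Give $\Gamma=L_0\times L_1$ the product order. The components $t_0,t_1$ of $t\in\Gamma$ are its *levels*. A coordinate is free if one of its levels is $0$, and is a slalom coordinate otherwise.

For $e<2$ and $i<L_e$ let $\Gamma(e,i)=\{t:t_e<i\}$. Let $\gamma(e,i)$ have $e$-th level $i$ and other level $0$. Thus $\Gamma(e,i)=\{t:t\not\ge\gamma(e,i)\}$.

2) A link $(C,t)$ in $\Gamma$ is *short* if for each $e<2$ one of the following holds.

* $c_e=t_e$ for all $c\in C$.
* There is a limit ordinal $\delta$ with $\delta\le t_e<\delta+\omega_1$, such that $c_e<\delta$ for all $c\in C$, and for each $\eta<\delta$ we have $c_e>\eta$ for almost all $c\in C$.

In the second case $\delta$ is an *end* of the link. It has cofinality $\omega$ and can be computed from any infinite subset of $C$.

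3) A condition $p\in\mathbb R$ consists of:

* a system $\mathfrak s_p$ on a countable $D_p\subseteq\Gamma$, all of whose links are short;
* a countable set $B_p\subseteq L_1$ containing no end of a link of $\mathfrak s_p$;
* a countable partial function $\varphi_p$ on $S^2_0$, where $\varphi_p(\delta)$ is an increasing $\omega$-sequence cofinal in $\delta$.

Put $q\le p$ if $\mathfrak s_p\sqsubseteq\mathfrak s_q$, $B_p\subseteq B_q$ and $\varphi_p\subseteq\varphi_q$. Write $\tau_p=\tau(\mathfrak s_p)$. Any coordinate can be added to a condition without adding links.

**1.13 Claim.** $\mathbb R$ is $\sigma$-closed, has size $\nu$, and satisfies the $\aleph_2$-c.c.

*Proof.* The union of a decreasing $\omega$-sequence is a lower bound, and $\nu^{\aleph_0}=\nu$.

Given $\aleph_2$ conditions, let $N_p$ be the countable set of ordinals occurring in $p$, including levels and ends. By CH we may assume that the $N_p$ form a $\Delta$-system with root $R$, and that the order isomorphisms between them fix $R$ and carry the conditions, with their ends, to one another. After discarding $\aleph_1$ conditions, we may also assume that $N_p\setminus R$ misses $\bigcup_{\delta\in R}[\delta,\delta+\omega_1)$.

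Take two of them, $p$ and $q$. Suppose that $(C,t)$ is a link of $q$ and $C\cap D_p$ is infinite. The corresponding ladder of $p$ includes $C\cap D_p$, so the two links have the same ends and the same constant levels. These lie in $R$. By shortness both levels of $t$ lie in $R$, so the corresponding link of $p$ also has limit $t$.

This and the symmetric statement show that $\mathfrak s_p\cup\mathfrak s_q$ is a system which $\sqsubseteq$-extends both. An end of $q$ lying in $B_p$ would lie in $R$ and hence in $B_q$, which is impossible; the same holds with $p,q$ interchanged. The functions $\varphi_p,\varphi_q$ are compatible. So the union of $p$ and $q$ is a common extension. $\square_{1.13}$

**1.14 Definition/Claim.** Let $H$ be $\mathbb R$-generic. In $\mathbf V[H]$ identify each member of $\tau_p$ with its preimage in $\Omega^\Gamma$. Let $\mathbb P=\bigcup_{p\in H}\tau_p\setminus\{\emptyset\}$, ordered by inclusion, and let $G$ be $\mathbb P$-generic.

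1) Each $\tau_p\setminus\{\emptyset\}$ with $p\in H$ is a complete suborder of $\mathbb P$. Every countable subset of $\mathbb P$ is included in one of them.

2) $\mathbb P$ is c.c.c. In $\mathbf V[H][G]$ cofinalities are preserved, $2^{\aleph_0}=\nu$, and each countable set of ordinals is covered by a countable set from $\mathbf V$.

*Proof.* (1) follows from 1.9 and the $\sigma$-directedness of $H$. In particular, conditions which meet are compatible. Each condition includes some $[s]$, so the $\Delta$-system lemma gives the c.c.c. Preservation and covering now follow from 1.13. As $|\mathbb P|=\nu=\nu^{\aleph_0}$, there are at most $\nu$ reals. The free coordinates give $\nu$ distinct ones. $\square_{1.14}$

**1.15 Main Claim.** Let $p\in\mathbb R$, $W\in\tau_p$ and $e<2$. Let $i<L_e$ and $\rho$ be ordinals of cofinality $\omega_1$. Suppose $p$ forces that $\dot X$ is unbounded in $\rho$, and that for each $\zeta\in\dot X$ the condition $\dot U_\zeta\in\mathbb P$ meets $W$ and depends only on $\Gamma(e,i)$.

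Then there are $q\le p$, $i'\le i$, an increasing sequence $\langle\zeta_k:k<\omega\rangle$, and $V_*,V_0,V_1,\ldots\in\tau_q$ such that:

* (a) $q$ forces $\zeta_k\in\dot X$ and $\dot U_{\zeta_k}=V_k$ for all $k$, and $V_*\cap W\neq\emptyset$;
* (b) $V_*$ and the $V_k$ depend only on $\Gamma(e,i')$;
* (c) every $x\in V_*$ which obeys the links of $q$ with limit in $\Gamma(e,i')$ belongs to almost all $V_k$;
* (d) if $e=0$ and $\rho=i$, then for $\delta=\sup_k\zeta_k$ we have $i'=\delta+\omega_1$ and $\varphi_q(\delta)=\langle\zeta_k:k<\omega\rangle$.

*Proof.* We take one of the conditions $\dot U_\zeta$ as a pattern and find others which imitate larger and larger finite parts of it. Then we place a copy of the pattern at their limit.

*Step 1: a chain.* Construct a decreasing sequence $\langle p_\alpha:\alpha<\omega_1\rangle$ with $p_0=p$, writing $D_\alpha=D_{p_\alpha}$. Let $p_{\alpha+1}$ force $\zeta^\alpha\in\dot X$ and $\dot U_{\zeta^\alpha}=U^\alpha$, where $U^\alpha\in\tau_{p_{\alpha+1}}$ and the $\zeta^\alpha$ increase cofinally in $\rho$. At a limit $\alpha$ take the union, and add to $B_{p_\alpha}$ every limit point of the levels of $D_\alpha$ which is not an end of one of its links. This adds only countably many ordinals.

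Let $M=M_0\in M_1\in\cdots$ be countable elementary submodels of a large $H(\chi)$ containing all these objects, and let $N=\bigcup_kM_k$. Put
$$\alpha^*=M\cap\omega_1,\qquad D=D_{\alpha^*},\qquad D^*=D_{\alpha^*+1}.$$
Then $D^*\cap M=D$. Let $p^N$ be the union of the $p_\alpha$ for $\alpha\in N$. All ordinals occurring in $p^N$ belong to $N$.

For $\theta\in M$ of uncountable cofinality put $\underline\theta=\sup(M\cap\theta)$ and $\bar\theta=\sup(N\cap\theta)$. Then
$$\underline\theta<\bar\theta<\bar\theta+\omega_1\le\theta,\qquad N\cap[\bar\theta,\theta)=\emptyset.$$
For $\xi\in L_1\setminus M$ let $\theta(\xi)$ be the least ordinal of $M$ above $\xi$. It has uncountable cofinality.

*Step 2: the copy.* Let $\Lambda$ be the set of levels of $D^*$. Let $h$ be the identity on the ordinals of $M$. For $\xi\in\Lambda\setminus M$ and $\theta=\theta(\xi)$ put
$$h(\xi)=\bar\theta+\operatorname{otp}(\Lambda\cap[\underline\theta,\xi)).$$
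Then $h$ is strictly increasing. Acting on both levels, it maps $\mathfrak s_{p_{\alpha^*+1}}$ isomorphically onto a system $\mathfrak s^h$ on $h[D^*]\subseteq\Gamma$. It fixes $D$ and moves the other coordinates out of $N$.

We check that the links of $\mathfrak s^h$ are short and have no end in $B_{p^N}$. Constant levels cause no difficulty. Let $\delta$ be the end of a link $(C,t)$ of $p_{\alpha^*+1}$ in a direction $d<2$. Put $\delta'=\sup_{c\in C}h(c_d)$, so that $\delta'\le h(t_d)$. We need $h(t_d)<\delta'+\omega_1$ and $\delta'\notin B_{p^N}$.

*Case 1: $\delta\in M$.* As $M\cap\delta$ is cofinal in $\delta$, we have $\delta'=\delta$. As $\delta+\omega_1\in M$, we have $h(t_d)<\delta+\omega_1$. Also $\delta\notin B_{p^N}$, since $(C,t)$ is a link of $p^N$.

*Case 2: $\delta\notin M$ and $\delta>\underline\theta$, where $\theta=\theta(\delta)$.* Then $t_d$ and almost all $c_d$ lie in $[\underline\theta,\theta)$. So $\delta'$ and $h(t_d)$ lie in $[\bar\theta,\bar\theta+\omega_1)$, which misses $N$. Both requirements follow.

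*Case 3: $\delta\notin M$ and $\delta=\underline\theta$, where $\theta=\theta(\delta)$.* We show that this cannot occur. The set of all levels in the chain belongs to $M$ and contains $t_d\in[\underline\theta,\theta)$, so it is unbounded in $\theta$. By elementarity $\delta$ is a limit point of the levels of $D$. The ends of links of $p_{\alpha^*}$ lie in $M$, so Step 1 put $\delta$ into $B_{p_{\alpha^*}}$. This contradicts its being an end in $p_{\alpha^*+1}$.

*Step 3: the imitations.* Write $U^{\alpha^*}=\bigcup_n[s_n]$ with $\operatorname{dom}s_n\subseteq D^*\cap\Gamma(e,i)$. Let $u_k$ be finite sets increasing to $D^*$, with $\operatorname{dom}s_n\subseteq u_k$ for $n\le k$.

We choose a countable ordinal $\alpha_k\in M_{k+1}\setminus M_k$ and a one-to-one map $\pi_k$ on the levels of $u_k$ such that:

* $\pi_k$ fixes the levels in $M$;
* for any other level $\xi$, we have $\pi_k(\xi)\in M_{k+1}$ and $\sup(M_k\cap\theta(\xi))<\pi_k(\xi)<\theta(\xi)$;
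* $\pi_k[u_k]\subseteq D_{\alpha_k+1}$, and $[s_n\circ\pi_k^{-1}]\subseteq U^{\alpha_k}$ for $n\le k$.

To see that this is possible, list the levels of $u_k$ outside $M$ as $\xi_1,\dots,\xi_r$. Consider the tuples $(\alpha,\eta_1,\dots,\eta_r)\in\omega_1\times\prod_j\theta(\xi_j)$ for which sending $\xi_j$ to $\eta_j$, and fixing the other levels, gives a one-to-one map satisfying the last clause with $\alpha$ in place of $\alpha_k$. The set of these tuples belongs to $M$ and contains $(\alpha^*,\xi_1,\dots,\xi_r)$. So it has a member strictly above any given tuple from $M$ in every component. By elementarity this holds for all tuples in the product. Now choose a member in $M_{k+1}$ above the suprema determined by $M_k$.

For $t\in D^*\setminus D$ let $C_t=\{\pi_k(t):t\in u_k\}$. Each $(C_t,h(t))$ is a short link. Its ends have the form $\bar\theta$, so they are not in $B_{p^N}$. Since $\pi_k(t)\in M_{k+1}\setminus M_k$, these ladders are pairwise disjoint, miss $h[D^*]$, and meet each $D_\alpha$ with $\alpha\in N$ in a finite set.

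*Step 4: the condition.* Obtain $q$ from $p^N$ by adding the system $\mathfrak s^h$ and the links $(C_t,h(t))$.

We have $D_{p^N}\cap h[D^*]=D$. If a ladder of $p^N$ or of $\mathfrak s^h$ meets $D$ in an infinite set, this intersection lies in a ladder of $p_{\alpha^*}$ with the same limit. The links of $p_{\alpha^*}$ belong to both systems. Together with the end of Step 3, this gives three conclusions:

* ladders of $q$ with different limits are almost disjoint, so $q\in\mathbb R$;
* $q\le p_\alpha$ for all $\alpha\in N\cap\omega_1$ (we do not claim $q\le p^N$);
* $\mathfrak s^h\sqsubseteq\mathfrak s_q$.

Put $\zeta_k=\zeta^{\alpha_k}$, $V_k=U^{\alpha_k}$, $V_*=\bigcup_n[s_n\circ h^{-1}]$ and $i'=\bar i+\omega_1$. By isomorphism $V_*\in\tau(\mathfrak s^h)$, so $V_*\in\tau_q$ by 1.9. It meets $W$, because $U^{\alpha^*}$ does and $h$ fixes $D_p$. This proves (a).

Every member of $N\cap i$ is below $i'$, and so is $h(\xi)$ for every $\xi\in\Lambda\cap i$. This proves (b).

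For (c), choose $n$ with $x\supseteq s_n\circ h^{-1}$. The point $x$ obeys $(C_t,h(t))$ for the finitely many $t\in\operatorname{dom}s_n\setminus D$. So for all large $k$ it extends $s_n\circ\pi_k^{-1}$, and therefore lies in $V_k$.

In the situation of (d) we have $\delta=\bar i\notin N$. So $\varphi_q(\delta)$ is still undefined, and we define it as required. $\square_{1.15}$

**1.16 Claim.** The following hold in $\mathbf V[H][G]$.

1) Each $f\in\omega^\omega$ is captured by $r_\beta$ for every sufficiently large $\beta\in\Gamma$ whose two levels have cofinality $\omega_1$.

2) Let $Y$ be an uncountable subset of an ordinal $\eta$, and let $e<2$. For every sufficiently large $i<L_e$ of cofinality $\omega_1$, there are a one-to-one $b:\omega\to\eta$ in $\mathbf V$ and $m<\omega$ such that $b(r_{\gamma(e,i)}(l))\in Y$ for all $l\ge m$.

3) $\clubsuit_{S^2_0}$.

*Proof.* We work in $\mathbf V[H]$ with $\mathbb P$-names.

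1) By 1.14, a name for $f$ is given by sets $W_{n,j}$ in a single $\tau_p$ with $p\in H$. Let $\beta$ be strictly above $D_p$, with levels of cofinality $\omega_1$. Take $q\le p$ in $H$ with $\beta\in D_q$.

Suppose a short link $(C,t)$ has infinitely many members below $\beta$. In a constant direction $d$ we have $t_d\le\beta_d$. In a direction $d$ with end $\delta$ we have $\delta<\beta_d$ by cofinality, so $t_d<\delta+\omega_1\le\beta_d$. Some direction is not constant, so $t<\beta$. Hence 1.11(2) applies.

2) By shrinking $Y$ and using the c.c.c., we may assume that $\dot Y$ is forced to be an uncountable subset of a set $J\subseteq\eta$ of size $\aleph_1$. For $\zeta\in J$ let $U_\zeta\in\mathbb P\cup\{\emptyset\}$ be the union of a maximal antichain of conditions forcing $\zeta\in\dot Y$. Since $\operatorname{cf}L_e\ge\aleph_2$, for all large $i$ these sets depend only on $\Gamma(e,i)$. Fix such an $i$ of cofinality $\omega_1$, and let $\gamma=\gamma(e,i)$.

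Any $W\in\mathbb P$ meets $U_\zeta$ for uncountably many $\zeta$. Let $X$ consist of the first $\omega_1$ of them. By 1.15 and genericity, some $q\in H$ satisfies 1.15(a)–(c) and has $\gamma\in D_q$. Choose $x\in V_*\cap W$ and put $m=|x(\gamma)|$. Let $Z$ be given by 1.11(1). Then $W\cap Z$ is a condition, and it forces the conclusion with $b(k)=\zeta_k$.

3) Let $\varphi=\bigcup_{p\in H}\varphi_p$. For $\delta\in S^2_0$ put
$$A_\delta=\{\varphi(\delta)(k):k\in\operatorname{ran}r_{\gamma(0,\delta+\omega_1)}\}.$$
This is a cofinal subset of $\delta$ of order type $\omega$.

Suppose $W$ forces that $\dot Y\subseteq\omega_2$ is unbounded, and that $W$ depends only on $\Gamma(0,i_0)$. For unboundedly many $\zeta>i_0$ choose $U_\zeta\subseteq W$ forcing $\zeta\in\dot Y$. By closing off, find $i<\omega_2$ of cofinality $\omega_1$ such that these $\zeta$ are unbounded in $i$, and $U_\zeta$ depends only on $\Gamma(0,i)$ for $\zeta<i$.

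Apply 1.15 with $e=0$ and $\rho=i$. By genericity we get $q\in H$ and $\delta$ as there, with $\gamma=\gamma(0,\delta+\omega_1)\in D_q$. Neither $V_*$ nor $W$ depends on $\gamma$, so their intersection has a point with empty stem there. Now 1.11(1) with $m=0$ gives an extension of $W$ forcing $A_\delta\subseteq\dot Y$. $\square_{1.16}$

**1.17 Conclusion.** $\mathbf V[H][G]$ satisfies the theorem.

*Proof.* Clause (a) is in 1.14. Clause (d) follows from 1.16, since any $\aleph_1$ members of $\Gamma$ have an upper bound. Clause (c) follows from (b) and the theorem of Gross and Ogg. By 1.1, it remains to exclude Gross pairings when $(*)$ fails.

We use the following pigeonhole principle.

$(\dagger)$ If $L$ is a limit ordinal and $\kappa=\operatorname{cf}L\ne\operatorname{cf}\lambda$, then every function $\lambda\to L$ is bounded on a set of size $\lambda$.

This is clear if $\kappa<\operatorname{cf}\lambda$ or $\kappa>\lambda$. Otherwise apply the first case to $\operatorname{cf}\lambda$ many regular cardinals above $\kappa$ cofinal in $\lambda$, and take the supremum of the bounds.

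Let $\Phi:E_0\times E\to F$ be bilinear, with bases $\langle\mathbf x_\alpha:\alpha<\omega_1\rangle$ and $\langle\mathbf y_\xi:\xi<\lambda\rangle$, and suppose $(*)$ fails. Put $g_\xi(\alpha)=\Phi(\mathbf x_\alpha,\mathbf y_\xi)$ and $\mu=|F|+\aleph_0<\lambda$. Regard $F$ as a subset of $\mu$. It suffices to find an infinite dimensional $\mathcal U\subseteq E_0$ for which the natural map $E\to\mathcal U^*$ has rank $<\lambda$. Its kernel $\mathcal U^\perp$ then has dimension $\lambda$.

*Case 1: $\operatorname{cf}\lambda\ge\aleph_2$.* Let $Y_\xi$ be an uncountable part of the graph of $g_\xi$. If $\mu$ is uncountable of cofinality $\omega$, choose $Y_\xi\subseteq\omega_1\times\mu_\xi$ with $\mu_\xi<\mu$. Otherwise let $\mu_\xi=\mu$. We apply 1.16(2) to these sets, using bijections from $\mathbf V$ between the sets $\omega_1\times\mu_\xi$ and ordinals.

Since $L_0$ and $L_1$ have different cofinalities, there is $e$ with $\operatorname{cf}L_e\ne\operatorname{cf}\lambda$. By $(\dagger)$, one $\gamma=\gamma(e,i)$ works for $\lambda$ many $\xi$. For these we have
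$$\{b_\xi(r_\gamma(l)):l\ge m_\xi\}\subseteq g_\xi,$$
where $b_\xi\in\mathbf V$ is a one-to-one sequence in $\omega_1\times\mu_\xi$. The left side is $g_\xi\restriction A_\xi$ for an infinite $A_\xi\subseteq\omega_1$.

The set $A_\xi$ is determined by $m_\xi$ and the first components of $b_\xi$. By CH in $\mathbf V$ there are only $\aleph_1$ possibilities, so $A_\xi$ is a fixed set $A$ for $\lambda$ many $\xi$. By GCH in $\mathbf V$ there are at most $\mu+\aleph_1<\lambda$ possibilities for $b_\xi$, and hence for $g_\xi\restriction A$. Replace $E$ by the span of the corresponding $\mathbf y_\xi$, and let $\mathcal U$ be spanned by $\{\mathbf x_\alpha:\alpha\in A\}$.

*Case 2: $\operatorname{cf}\lambda=\aleph_0$, or $\operatorname{cf}\lambda=\aleph_1$ and $F$ is countable.* There is a countable $F_0\subseteq F$ such that $g_\xi[\omega]\subseteq F_0$ for $\lambda$ many $\xi$. This is trivial for countable $F$. If $\operatorname{cf}\lambda=\aleph_0$, each $g_\xi[\omega]$ is covered by one of at most $\mu^+<\lambda$ countable sets from $\mathbf V$. For each term of a sequence of regular cardinals cofinal in $\lambda$, choose one such set which works that many times, and take the union.

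Partition $\omega$ into sets $I_n$ of size $n+1$. For these $\xi$ let $f_\xi(n)\in\omega$ code $g_\xi\restriction I_n$. By 1.16(1) and two applications of $(\dagger)$, one partial slalom $\langle(n_l,S_l)\rangle$ captures $\lambda$ many $f_\xi$. We may assume that the $n_l$ are distinct.

Choose a nonzero $\mathbf u_l$ in the span of $\{\mathbf x_\alpha:\alpha\in I_{n_l}\}$ which is annihilated by the at most $n_l$ functionals coded in $S_l$. Let $\mathcal U$ be the span of the $\mathbf u_l$. If $f_\xi$ is captured, then $\Phi(\mathbf u_l,\mathbf y_\xi)=0$ for almost all $l$. So on the span of these $\lambda$ vectors $\mathbf y_\xi$, the map to $\mathcal U^*$ has countable rank.

*Case 3: $\operatorname{cf}\lambda=\aleph_1$ and $F$ is uncountable.* Since $(*)$ fails, $\lambda$ is singular and exceeds both $\mu$ and $\nu$. By covering, $|F|^{\aleph_0}\le\mu^+\cdot\nu<\lambda$. Any $\mathcal U$ of dimension $\aleph_0$ works. $\square_{1.17}$

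**1.18 Conclusion.** 1) Let $S$ be a nonempty finite set of regular uncountable cardinals, and let $\nu=\nu^{\aleph_0}\ge\max S$. There is a c.c.c. extension in which $2^{\aleph_0}=\nu$ and, over every countable field, the regular dimensions of Gross spaces are exactly the members of $S$.

2) If $3\le n<\omega$ and $S\subseteq\{\aleph_1,\dots,\aleph_n\}$, it is consistent that $2^{\aleph_0}=\aleph_n$ and that $S$ is the set of dimensions of Gross spaces over every countable field.

*Proof.* Part (2) follows from (1) and 1.17, since the argument of Case 3 excludes dimensions above the continuum.

For (1), list $S$ as $\langle\kappa_e:e<d\rangle$ with $d\ge2$, allowing repetitions. Let $\Gamma=\prod_{e<d}(\nu+\kappa_e)$, with ordinal sums. Call a coordinate free if it has at most one nonzero level. Regard every countable $D\subseteq\Gamma$ as a system without links, and let $\mathbb P$ consist of the nonempty open sets of all these systems.

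As in 1.14, $\mathbb P$ is c.c.c. and forces $2^{\aleph_0}=\nu$. By 1.11(2), each real is captured by $r_\beta$ for all large $\beta$. If $\lambda\notin S$ is regular and uncountable, then $(\dagger)$ and the argument of Case 2 exclude dimension $\lambda$.

Now let $\lambda=\kappa_e$. For $\alpha<\xi<\lambda$ choose distinct free coordinates $t\{\alpha,\xi\}$ whose $e$-th level is at least $\nu+\xi$. Over a countable field $F$ of the extension, define a symmetric form on a basis $\langle\mathbf x_\xi:\xi<\lambda\rangle$. It is zero on the diagonal, and $\Phi(\mathbf x_\alpha,\mathbf x_\xi)\in\{0,1\}$ is the parity of $r_{t\{\alpha,\xi\}}(0)$.

Take names for $F$, as a structure on a subset of $\omega$, and for a basis of a subspace $\mathcal U$ of dimension $\aleph_0$. They involve countably many conditions, all depending only on $\Gamma_{<\beta}$ for some $\beta$. Choose $\xi_0<\lambda$ such that $\nu+\xi_0>\beta_e$ and the supports of all vectors of $\mathcal U$ are forced to lie in $\xi_0$. We show that the same is forced for $\mathcal U^\perp$.

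Otherwise some $W$ forces $\mathbf v\in\mathcal U^\perp$, for a decided vector $\mathbf v$ whose support contains some $\xi\ge\xi_0$. Take $x\in W$ with only finitely many nonempty stems. By 1.7(B) and 1.9, the slice $W^{x(\beta)}_{\beta,x}$ is a condition depending only on $\Gamma_{<\beta}$. Extend it to another such condition $W'$ which decides:

* a basis vector $\mathbf u$ of $\mathcal U$ whose support contains an $\alpha$ with $x(t\{\alpha,\xi\})$ empty;
* for every assignment of the finitely many parities occurring in $\Phi(\mathbf u,\mathbf v)$, whether the resulting value is zero.

The set $W\cap W'$ has a point agreeing with $x$ outside $\Gamma_{<\beta}$, and its stem at $t=t\{\alpha,\xi\}$ is empty. Using 1.10(2), first make the other relevant stems nonempty. Then give $t$ either an even or an odd first entry, keeping those stems fixed and staying in $W\cap W'$. Both assignments occur below $W\cap W'$, so both give the value zero. But the two values differ by the product of the nonzero coefficients of $\mathbf x_\alpha$ in $\mathbf u$ and of $\mathbf x_\xi$ in $\mathbf v$. This is a contradiction, so the space is Gross. $\square_{1.18}$

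**1.19 Remark.** 1) Case 1 of 1.17 also proves a partition relation in $\mathbf V[H][G]$. If $\operatorname{cf}\lambda\ge\aleph_2$, then among any $\lambda$ uncountable subsets of $\omega_1$ there are $\lambda$ with infinite intersection.

2) When $\nu\ge\aleph_{\omega_1}$, we have not decided whether the model has Gross *spaces* over uncountable $F$ in the dimensions $|F|<\lambda\le\nu$ of cofinality $\aleph_1$. By 1.1, they cannot be excluded through pairings of type $(\aleph_1,\lambda)$.
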